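\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\f#1{\mathfrak{#1}}
\def\br{\mathbb R}
\def\bc{\mathbb C}
\def\Ad{{\rm Ad}}
\def\ad{{\rm ad}\,}
\def\pt#1{\langle #1\rangle}
\def\qend{\hfill q.e.d.\par\bigskip}

\begin{document}

\title[Iwasawa domains of real Lie groups]{Iwasawa domains and cycle spaces for associated symmetric subgroups of real Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matsuki attached an Akhiezer-Gindikin domain $D$ to each pair of associated symmetric subgroups of a real semisimple Lie group, and proved that $D$ lies in every generalized Iwasawa domain. We determine all these Iwasawa domains. They are equal to $D$, apart from two explicit exceptions in which they are single double cosets. We also determine the cycle space of every pair of dual orbits on every real flag manifold. It is again $D$ outside an explicit list of exceptions, one family of which does not occur in the complex theory.
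\end{abstract}

\maketitle

\section{Introduction}

\noindent 1.1 The complex case

\bigskip
Let $G_\br$ be a connected real form of a connected complex semisimple Lie group $G_\bc$, and let $K_\bc$ be the complexification of a maximal compact subgroup of $G_\br$. Matsuki duality pairs each $K_\bc$-orbit $S$ on a flag manifold $X$ of $G_\bc$ with the unique $G_\br$-orbit $S'$ for which $S\cap S'$ is nonempty and compact. Gindikin and Matsuki \cite{GM} considered the set $C(S)$ of all $x\in G_\bc$ for which $xS\cap S'$ is still nonempty and compact. For simple $G_\br$ they conjectured that its identity component is the Akhiezer-Gindikin domain of \cite{AG}, unless $S=X$ or $S$ is a closed orbit of holomorphic type.

This is now a theorem. The open orbit on the full flag manifold, which gives the Iwasawa domain, was treated by Barchini \cite{B} and Huckleberry \cite{H}. Closed orbits were treated by Wolf and Zierau \cite{WZ1,WZ2} and by Fels and Huckleberry \cite{FH}. Matsuki settled the remaining orbits in \cite{M4,M5,M6}.

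\bigskip
\noindent 1.2 Real Lie groups

\bigskip
Let $G$ be a connected real semisimple Lie group with finite center. Let $\sigma$ be an involution, $\theta$ a Cartan involution commuting with it, and $\tau=\sigma\theta$. Write
$$\f g=\f k\oplus\f m=\f h\oplus\f q=\f h'\oplus\f q'$$
for the eigenspace decompositions of $\theta$, $\sigma$ and $\tau$. Let $K,H,H'$ be the analytic subgroups for $\f k,\f h,\f h'$, and put $L=K\cap H=K\cap H'$. Choose a maximal abelian subspace $\f t$ of $\f k\cap\f q$, and let $\Sigma_{\f m}$ be the set of its nonzero weights in $\f m_\bc$. Following \cite{M3}, put
$$\f t^+=\{Y\in\f t\mid |\alpha(Y)|<\pi/2\text{ for }\alpha\in\Sigma_{\f m}\},\quad T^+=\exp\f t^+,\quad D=H'T^+H.$$
For a parabolic subgroup $P$ with $H'P$ closed, the generalized Iwasawa domain is the identity component $\Omega_0$ of
$$\Omega=\{x\in G\mid x^{-1}H'P\subset HP\}.$$
The main theorem of \cite{M3} is the inclusion $D\subset\Omega_0$.

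The closest later work in this generality that we know is \cite{M4}. Its Section 2 describes the generic points of $\partial D$, and we use that description. Its Theorem 3.2 produces, under some conditions, an intersection of two closed orbits for each $x\in\partial D$ on one particular flag manifold. The equalities deduced there are for complex groups. We know of no earlier determination of $\Omega_0$ for general $(G,\sigma,P)$.

All our questions split along the minimal $\sigma$-stable ideals. So we assume that $\f g$ is noncompact and has no proper $\sigma$-stable ideal. We also assume $\f t\ne0$, since otherwise $D=G$. The $\f h'$-module $\f q'$ is then irreducible or the sum of two abelian irreducible submodules (Lemma 1). The same holds for the $\f h$-module $\f q$.

\begin{theorem}
Let $P$ be a parabolic subgroup with $H'P$ closed. Then $\Omega_0=D$, except in the following two cases, where $\Omega_0$ is strictly larger.

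{\rm (a)} $H'P=G$. Then $\Omega_0=G$.

{\rm (b)} $H'P\ne G$, the module $\f q'$ is reducible, and ${\rm Lie}(P)$ contains one of its irreducible summands $W$. Then $\Omega_0=(\exp W)H'H$.
\end{theorem}

We obtain this from a theorem on arbitrary orbits. Let $P$ be any parabolic subgroup and $X=G/P$. An $H$-orbit $S$ and an $H'$-orbit $S'$ on $X$ are called dual if $S\cap S'$ is nonempty and compact. This defines a bijection between the two sets of orbits \cite{M1,M2}. For a dual pair put
$$I_x=xS\cap S',\qquad C(S)=\{x\in G\mid I_x\text{ is nonempty and compact}\}.$$
If $S'=H'P/P$ is closed, then $C(S)=\Omega$.

Let $Q$ be the analytic subgroup whose Lie algebra consists of the elements of $\f g$ that are tangent to $S$ at every point of $S$. Define $Q'$ from $S'$ in the same way. We shall see that $Q$ is $H$, or $G$ (when $S$ is open), or $H\exp W$ for an abelian summand $W$ of $\f q$. The same holds for $Q'$.

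\begin{theorem}
{\rm (i)} For each $x\in D$ there is a diffeomorphism of $X$ which preserves every $H'$-orbit and maps every $H$-orbit $S$ onto $xS$. In particular $D\subset C(S)$ for all $S$.

{\rm (ii)} Suppose $Q=H$ or $Q'=H'$. Then $D$ is the identity component of the interior of $C(S)$. If moreover $S$ is open or closed, or $P$ is minimal, then $D$ is the identity component of $C(S)$ itself.

{\rm (iii)} Suppose $Q\ne H$ and $Q'\ne H'$. Then the identity component of $C(S)$ is the open set $H'(Q\cap Q')H$, which is strictly larger than $D$.
\end{theorem}

\begin{remark}
The identity component of the interior of $C(S)$ is the cycle space as defined in \cite{HN}. Theorem 2 determines it in all cases. We have not been able to remove the word ``interior'' from (ii) when $P$ is not minimal and $S$ is neither open nor closed. In that case we prove only that a point $x\in C(S)\cap\partial D$ must be nongeneric, and that $xS$ and $S'$ are then nowhere transversal. For $(G_\bc,K_\bc,G_\br)$ such points are excluded in \cite{M5,M6}, by a connectedness argument that uses the complex structure.
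\end{remark}

The paper is arranged as follows. Section 2 attaches to a generic point of $\partial D$ an ${\f sl}_2$-triple that is extremal for both $H$ and $H'$. The study of such points goes back to \cite{FH} and \cite{M4}. Section 3 proves Theorem 2 (i) by the method of Thom's isotopy lemma, and fibers the orbits over closed orbits. The fibers are a variant of the Schubert slices of \cite{HW}. Section 4 contains the key result, Lemma 6, which compares two norms. A numerical invariant of the same kind is used in \cite{M6} to separate orbits. The theorems are proved in Section 5.

\bigskip
\noindent 1.3 Application to cycle spaces

\bigskip
Exchanging $H$ and $H'$ in Theorem 1 gives the real form of the theorems of Wolf-Zierau and Fels-Huckleberry.

\begin{corollary}
Let $S\ne X$ be a closed $H$-orbit, contained in the open $H'$-orbit $S'$. The identity component of $\{x\in G\mid xS\subset S'\}$ is $D$, unless $S$ is fixed pointwise by $\exp W$ for an abelian summand $W$ of $\f q$. In that case it is $H'H\exp W$.
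\end{corollary}

\begin{remark}
In the complex case all exceptional orbits are closed. For real groups this is false. Let $G=Sp(n,\br)$ act on the Lagrangian Grassmannian, in which the symmetric matrices form a chart with a point $\infty$ at infinity. Let $H$ and $H'$ be the connected stabilizers of the pairs $(1,-1)$ and $(0,\infty)$. For $0<k<n$, let $S$ and $S'$ be the orbits of an orthogonal projection of rank $k$. They are dual, and neither is open or closed. Here $Q$ and $Q'$ are the connected stabilizers of $1$ and $0$, so Theorem 2 (iii) applies. The group $Q\cap Q'$ moves the point $-1$ across $\infty$ without changing $S\cap S'$.
\end{remark}

\section{The boundary of the Akhiezer-Gindikin domain}

We write $gv$ for $\Ad(g)v$ and denote centralizers by superscripts. Let $B$ be the Killing form and $|v|^2=-B(v,\theta v)$. If $v$ is conjugate to an element of $\f m$, let $\f n(v)$ be the sum of the eigenspaces of $\ad v$ with positive eigenvalues. Put $\f p(v)=\f g^v+\f n(v)$ and $P(v)=G^v\exp\f n(v)$. For $x\in G$ put
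$$H_x=xHx^{-1},\quad \f h_x=x\f h,\quad \f q_x=x\f q,\quad \f c_x=\f q'\cap\f q_x.$$
Exchanging $\sigma$ and $\tau$ leaves $\f t^+$ unchanged and replaces $D$ and $C(S)$ by their inverses. This is what ``by symmetry'' will mean.

Let $\f g_x$ be the fixed algebra of $\tau\Ad(x)\sigma\Ad(x)^{-1}$, so that $\f c_x=\f g_x\cap\f q'$. By \cite[Lemmas 1, 2 and Proposition 1]{M3}, $\f t^+$ is bounded, $D$ is open, and $\f g_a\subset\f k$ for $a\in T^+$. Hence
\begin{equation}
\f c_x\text{ contains no nonzero nilpotent element if }x\in D.
\end{equation}
If $a=\exp Y$ with $Y\in\partial\f t^+$, then $\f g_a$ is the fixed algebra of $\theta\Ad(a)^{-2}$. So $(\f g_a\cap\f m)_\bc$ is the sum of the weight spaces with $|\alpha(Y)|=\pi/2$. This space is nonzero, so $a\in\partial D$.

The first lemma is classical.

\begin{lemma}
Either $\f q'$ is an irreducible $\f h'$-module, or $\f q'=W\oplus\theta W$ with $W$ irreducible and abelian. In the second case there is $Z_0\in\f m\cap\f h'$ such that $\ad Z_0$ is $0,1,-1$ on $\f h',W,\theta W$.
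\end{lemma}

Proof. \ If $B$ is nondegenerate on a submodule $W$, then $W$ commutes with its orthogonal complement in $\f q'$. So $W+[W,W]$ is a $\tau$-stable ideal. Every ideal is $\theta$-stable, so $W=0$ or $\f q'$.

A proper irreducible submodule $W$ is therefore isotropic. Then $B([W,W],\f h')=0$, so $W$ is abelian. Also $W\oplus\theta W$ is nondegenerate and so equals $\f q'$. The resulting grading of $\f g$ is given by an inner derivation. \qend

Let $d$ be the largest length of an element of $\Sigma_{\f m}$. We claim that
\begin{equation}
\text{every vertex of the convex hull of $\Sigma_{\f m}$ has length }d.
\end{equation}
The irreducible $\f k_\bc$-summands of $\f m_\bc$ are permuted transitively by $\sigma$ and complex conjugation, and both operations change the sign of the weights. For a single summand, every vertex is conjugate to the highest $\f t$-weight under the Weyl group of $(\f k,\f t)$. This proves (2.2).

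We call $(E,Z)$ an {\it extremal pair for $H'$} if
$$E\in\f q',\quad Z=[\theta E,E],\quad [Z,E]=2E,\quad |Z|=2/d.$$
Then $Z\in\f m\cap\f h'$. Extremal pairs for $H$ are defined with $\f q$ in place of $\f q'$. Given such a pair, a subscript $j$ denotes the $j$-eigenspace of $\ad Z$.

\begin{lemma}
Let $(E,Z)$ be extremal for $H'$. Let $\f a\ni Z$ be maximal abelian in $\f m\cap\f h'$, and let $\lambda=2B(Z,\cdot)/|Z|^2\in\f a^*$.

{\rm (i)} The weights of $\f a$ in $\f q'$ have length at most $d=|\lambda|$. Hence $\f q'_j=0$ for $j>2$, and $\f q'_2$ is the $\lambda$-weight space of $\f q'$.

{\rm (ii)} The identity component of $L^{\f a}$ is transitive on the lines in $\f q'_2$.

{\rm (iii)} $\f q'_2$ lies in an irreducible summand $W$ of $\f q'$. A subspace of $\f q'$ that is stable under $Z$ and $\f n(Z)\cap\f h'$, and has nonzero projection to $W$, meets $\f q'_2$ nontrivially.
\end{lemma}

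Proof. \ (i) Let $Y+A$ be a vector of weight $\gamma\ne0$, with $Y\in\f k\cap\f q$ and $A\in\f m$. Then $|A|=|Y|$, and $[v,Y]=\gamma(v)A$ for $v\in\f a$. Since $Y$ is $L$-conjugate into $\f t$, we have $|[Y,v]|\le d|Y||v|$. So $|\gamma|\le d$. The rest follows from the Cauchy-Schwarz inequality.

(ii) By ${\f sl}_2$-theory, $[E,\f g_0]=\f g_2$. Taking components for $\tau$ and $\f a$, we get $[E,{\f h'}^{\f a}]=\f q'_2$. Since ${\f h'}^{\f a}={\rm Lie}(L^{\f a})+\f a$, the orbit of $\br E$ is open. It is also compact.

(iii) The first claim is clear, since $Z_0\in\f a$ in the reducible case. In the given subspace take an eigenvector of $Z$ with nonzero $W$-component and with the largest possible eigenvalue $j$. Its $W$-component is killed by $\f n(Z)\cap\f h'$ and generates $W$. By the Poincar\'e-Birkhoff-Witt theorem, $j$ is the top eigenvalue on $W$, which is $2$. \qend

For an extremal pair let $\f s\cong{\f sl}(2,\br)$ be the span of $E,\theta E,Z$. Put $Y_0=E+\theta E\in\f k\cap\f q$, so that $|Y_0|^2=2|E|^2=|Z|^2$. Lemma 2 (i) applies to every $\f a$ containing $Z$. Therefore
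\begin{equation}
\f m\cap\f h'\cap\f g^Z\subset\br Z+\f g^{\f s}.
\end{equation}
Let $G_{\f s}$ be the identity component of $G^{\f s}$. It is reductive and stable under $\sigma$ and $\theta$. Let $D_{\f s}$ be its Akhiezer-Gindikin domain.

\begin{proposition}
A dense subset of $\partial D$ consists of double cosets $H'xH$ with the following properties. We have
$$x=(\exp E)\,c\,y,\qquad c=\exp(\pm\tfrac\pi4Y_0),\qquad y\in D_{\f s},$$
for an extremal pair $(E,Z)$ for $H'$. The nilpotent elements of $\f c_x$ are exactly the multiples of $E$.
\end{proposition}

Proof. \ By \cite[Proposition 2.8]{M4}, a dense subset of $\partial D$ consists of double cosets of elements $x=(\exp E)a$ of the following kind. Here $a=\exp Y$ with $Y\in\partial\f t^+$. With $\f d=[\f g_a,\f g_a]$, the element $E\in\f d\cap\f q'$ is nilpotent, and its $(H'\cap H_a)_0$-orbit has codimension one in $\f d\cap\f q'$.

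The space $\f t$ is its own centralizer in $\f c_a$. So $\f t=\f t'\oplus(\f t\cap\f d)$, where $\f t'$ is central in $\f g_a$ and $\f t\cap\f d\ne0$ is a Cartan subspace of $\f d\cap\f q'$. The codimension of the orbit equals the dimension of the centralizer of $E$ in $\f d\cap\f q'$, and this is at least $\dim(\f t\cap\f d)$. Hence $\f t'$ is a hyperplane in $\f t$. Also $E\ne0$, since $\f d\cap\f q'$ meets both $\f t$ and $\f m$, and that centralizer is $\br E$. By the Jordan decomposition, $\f g_x=\f g_a^E$. Thus $\f c_x=\f t'+\br E$, which gives the last assertion.

The weights in $\f g_a\cap\f m$ vanish on $\f t'$. So exactly one $\alpha\in\Sigma_{\f m}$ has $\alpha(Y)=\pi i/2$. It is a vertex, and $|\alpha|=d$ by (2.2).

Conjugating $E$ by $(H'\cap H_a)_0$ does not change $H'xH$. So we may assume that $Z=[\theta E,E]$ satisfies $[Z,E]=2E$ (\cite[Section 1]{Se}), and then that $Y_0\in\f t\cap\f d$. Since $\ad Y_0$ has eigenvalues $\pm2i$ on $\f s\cap\f m$, we get $\alpha(Y_0)=\pm2i$. As $Y_0$ is orthogonal to $\f t'=\ker\alpha$, it follows that $|Z|=|Y_0|=2/d$.

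Finally, $Y=\pm\frac\pi4Y_0+Y'$ with $Y'\in\f t'$, and $\f t'$ is maximal abelian in $\f k\cap\f q\cap\f g^{\f s}$. Its nonzero weights in $\f m\cap\f g^{\f s}$ come from weights $\beta\in\Sigma_{\f m}$ with $\beta(Y_0)=0$. For these, $|\beta(Y')|=|\beta(Y)|<\pi/2$. So $y=\exp Y'\in D_{\f s}$. \qend

We call the points $x$ of Proposition 1 {\it generic}. A computation in $\f s$ shows that $(E^*,Z^*)=(c^{-1}E,c^{-1}Z)$ is an extremal pair for $H$. It satisfies
\begin{equation}
xE^*=E,\qquad Z_x:=xZ^*\in(Z+\br E)\cap\f h_x.
\end{equation}

Let $\mathcal E$ be the set of lines $\br E$, where $(E,Z)$ runs over the extremal pairs for $H'$. It is compact and $\theta$-stable. It is also $H'$-stable, by Lemma 2 and $H'=L(H'\cap P(Z))$. By density we obtain:
\begin{equation}
\f c_x\text{ contains a line of $\mathcal E$ for every }x\in\partial D.
\end{equation}

\section{Dual orbits}

Write $P=P(w_0)$ with $w_0\in\f m$. For $v=gw_0$ put $\pt v=gP\in X$. Every point of $X$ has exactly one representative $v$ in $Kw_0\subset\f m$. For $z=\pt v$ put $\f p_z=\f p(v)$ and $\f n_z=\f n(v)$. We say that $\xi$ fixes $z$ if $\xi\in\f p_z$, and then we put
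$$\chi_z(\xi)=B(v,\xi).$$
This does not depend on the choice of $v$. For $\xi\in\f m$, the fixed set $X^\xi$ is a finite union of flag manifolds of $(G^\xi)_0$, and $\chi_z(\xi)$ is constant on each of them.

For $v\in\f m$ write $v=v'+v''$ with $v'\in\f h'$ and $v''\in\f h$. Call $v$ {\it critical} if $[v',v'']=0$. In that case
\begin{equation}
\f n(v)\cap\f q'\subset\f n(v)\cap\f n(\tau v)\subset\f n(v').
\end{equation}
We use Matsuki duality in the following form (\cite{M1,M2}; see also \cite{MUV,BL}). For a dual pair, $S\cap S'$ is a single $L$-orbit. It is the set of critical points of $S$, and also the set of critical points of $S'$. The orbit $S$ is open if and only if $S'$ is closed. Applying this to $(G^\xi)_0$ gives the following statement, and its symmetric version.

\medskip\noindent
$(*)$ \ If $\xi\in\f m\cap\f h'$ fixes $z\in S'$, then $z=h\pt v$, where $h\in({H'}^\xi)_0$ and $v$ is a critical element commuting with $\xi$. Moreover $\chi_z(\xi)=B(v',\xi)$.

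\medskip
Two standard facts will be used without comment. A connected group acting on a Hausdorff space preserves every compact open subset. A connected solvable subgroup of $G$ whose adjoint eigenvalues are real has a fixed point in every nonempty compact invariant subset of a flag manifold or of $\mathbb P(\f g)$.

The conormal spaces of $S'$ and $xS$ at $z$ are $\f n_z\cap\f q'$ and $\f n_z\cap\f q_x$. Hence
\begin{equation}
xS\text{ and }S'\text{ are transversal at }z\iff\f n_z\cap\f c_x=0.
\end{equation}
Let $V'\subset\f q'$ be the span of the spaces $\f n_z\cap\f q'$ for $z\in S'$. Define $V\subset\f q$ from $S$ in the same way. These are submodules, and the Lie algebras of $Q'$ and $Q$ are ${V'}^\perp$ and $V^\perp$. With Lemma 1, this gives the three possibilities listed in Section 1.2. In particular, $Q'=H'$ means $V'=\f q'$.

\begin{proposition}
Theorem {\rm 2 (i)} holds. Hence $I_x$ is a compact connected manifold for $x\in D$.
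\end{proposition}

Proof. \ Join $e$ to $x$ by a smooth path $x_t$ in $D$. By (2.1), the map $\f h'\oplus\f h_{x_t}\to T_zX$ is onto for all $t$ and $z$. So there are smooth functions $u(t,z)\in\f h'$ and $v(t,z)\in\f h_{x_t}$ with
$$(\dot x_tx_t^{-1})z=u(t,z)z+v(t,z)z.$$
Let $\phi_t$ be the flow of the vector field $u(t,z)z$. The velocity of $\phi_t(z)$ is given by elements of $\f h'$, and the velocity of $x_t^{-1}\phi_t(z)$ by elements of $\f h$. So $\phi_t$ preserves the $H'$-orbits, and $x_t^{-1}\phi_t$ preserves the $H$-orbits. \qend

\begin{lemma}
If $w\in Kw_0$ and the $H$-orbit of $\pt w$ is closed, then $|v''|\le|w''|$ for all $v\in Kw_0$.
\end{lemma}

Proof. \ By duality, $w$ is critical and lies in an open $H'$-orbit. Let $v$ maximize $|v''|$. For $Y\in\f k\cap\f q$, the first two derivatives of $|(\exp(tY)v)''|^2$ at $t=0$ are
$$2B(Y,[v',v''])\quad\text{and}\quad2|[Y,v']|^2-2|[Y,v'']|^2.$$
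So $v$ is critical. Suppose $0\ne A\in\f n(v)\cap\f q'$. By (3.1), $A$ is a sum of joint eigenvectors of $\ad v'$ and $\ad v''$ with eigenvalues $a>|b|$. Then the second derivative is positive for $Y=A+\theta A$, which is impossible. Hence $v$ also lies in an open $H'$-orbit.

For critical $v$, the number $B(v,\tau v)=|v|^2-2|v''|^2$ depends only on the relative position of $\f p(v)_\bc$ and $\tau\f p(v)_\bc$, by the Bruhat decomposition. This position is constant on $H'$-orbits and on a Zariski open dense subset of $X$. So it is the same for all open $H'$-orbits, and $|v''|=|w''|$. \qend

\begin{lemma}
Let $M$ be a compact open subset of $I_x$ that contains a point of transversality. Then $I_y$ has a nonempty compact open subset for all $y$ near $x$. If $y_n\to x$ and each $I_{y_n}$ is connected, then all accumulation points of a sequence $z_n\in I_{y_n}$ lie in $M$.
\end{lemma}

Proof. \ The orbits are locally closed. So there is an open set $O\supset M$ with $\overline O\cap x\overline S\cap\overline{S'}=M$. For $y$ near $x$, the compact set $\overline O\cap y\overline S\cap\overline{S'}$ misses the boundaries of $O$, $yS$ and $S'$. It therefore equals $O\cap I_y$. It is nonempty by transversality, and it is all of $I_y$ if $I_y$ is connected. \qend

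Let $w$ be a critical element with $\pt w\in S\cap S'$. Put
$$F'=H'\pt{w'}\subset G/P(w'),\qquad F=H\pt{w''}\subset G/P(w'').$$
These orbits are compact and connected. Since $H'\cap P(w)\subset P(w)\cap P(\tau w)\subset P(w')$, there is an $H'$-equivariant map $\pi':S'\to F'$ with $\pi'\pt w=\pt{w'}$. Likewise there is an $H_x$-equivariant map $\pi:xS\to xF$. For $\eta\in F'$, let $P_\eta$ be its stabilizer in $G$ and let $S'_\eta={\pi'}^{-1}(\eta)$.

\begin{lemma}
Let $M$ be a compact open subset of $I_x$. The following statements and their symmetric versions hold.

{\rm (i)} $S'_\eta$ is open in a $P_\eta$-orbit $\mathcal O_\eta$ and is stable under $\exp\f n_\eta$.

{\rm (ii)} $M\cap S'_\eta$ is compact and open in $xS\cap\mathcal O_\eta$. Hence it is stable under $(P_\eta\cap H_x)_0$.

{\rm (iii)} If $x\in\overline D$ and $M$ contains a point of transversality, then $\pi'(M)=F'$.
\end{lemma}

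Proof. \ (i) We may take $\eta=\pt{w'}$. Let $A$ be a joint eigenvector of $\ad w'$ and $\ad w''$ that lies in $\f p(w')$ but not in $\f p(w)$. Then $\tau A\in\f p(w)$ and $A+\tau A\in\f h'\cap\f p(w')$. This proves openness. As $t\to-\infty$, the group $\exp(tw')\subset H'\cap P(w')$ contracts $\exp(\f n(w'))\pt w$ to $\pt w$. So this set lies in $S'_\eta$. The stability follows because $\exp\f n(w')$ is normal in $P(w')$.

(ii) follows from (i).

(iii) Let $y\in D$, $z\in I_y$ and $\eta=\pi'(z)$. By Proposition 2 for $G/P(w')$, the point $\eta$ lies in an open $H_y$-orbit. So each $\xi\in\f h'$ can be written as $\xi_1+\xi_2$ with $\xi_1\in\f p_\eta$ and $\xi_2\in\f h_y$. By (i), the vector $\xi_2z=\xi z-\xi_1z$ is tangent to both $yS$ and $S'$, and $d\pi'$ maps it to $\xi\eta$. Thus $\pi':I_y\to F'$ is a submersion. It is onto because $I_y$ is compact. Now let $y\to x$ and apply Lemma 4. \qend

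\section{Orbits at a generic boundary point}

In this section $x=(\exp E)cy$ is a generic point of $\partial D$, and $M$ is a nonempty compact open subset of $I_x$.

\begin{lemma}
If $z\in M$ is fixed by $Z$, then $\f n_z\cap\f q'_2=0$.
\end{lemma}

Proof. \ Suppose that $\f n_z\cap\f q'_2\ne0$. By $(*)$, (2.3) and the Cartan decomposition of $({H'}^Z)_0$, we can write $z=h\pt w$. Here $h\in(H'\cap G_{\f s})_0$, and $w$ is critical and commutes with $Z$. Replacing $x,y,M$ by their translates under $h^{-1}$, we may assume $z=\pt w$.

Write $w'=kZ+\nu$ with $\nu\in\f g^{\f s}$. Then $k>0$ by (3.1). Put $C=G^Z\cap G^\nu$ and $X_C=C\pt w$, a flag manifold of $C_0$. By Lemma 2 (ii), there is $l\in L\cap C_0$ such that $u=lw$ satisfies $E\in\f n(u)$. Note that $u'=w'$ and $|u''|=|w''|$.

For $v\in\f m$, let $v^c$ be its component in $\f h_c$ along $\f q_c$. We first prove
\begin{equation}
|u^c|\le|u''|.
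\end{equation}
The theorem of \cite{M3}, applied to $G_{\f s}$, gives $y\in(P(\nu)\cap G_{\f s})(H\cap G_{\f s})$. So $xS=pcS$ with $p\in C\exp\f n(w')\subset P(w')$. Put $\eta=\pt{w'}$. By Lemma 5 (ii), $p^{-1}(M\cap S'_\eta)$ is compact and open in $cS\cap\mathcal O_\eta$.

Consider the continuous retraction
$$r:\mathcal O_\eta\to G^{w'}\pt w,\qquad r(z)=\lim_{t\to-\infty}\exp(tw')z.$$
The set $M^*=p^{-1}(M\cap S'_\eta)\cap r^{-1}(X_C)$ contains $p^{-1}z$. It is compact and stable under $(C\cap H_c)_0$. Since $c\in K$, $Z\in\f h_c$ and $\nu\in\f q_c$, the involution defining $H_c$ commutes with $\theta$ and preserves $C$. Let $A_1N_1$ be the solvable part of an Iwasawa decomposition of $(C\cap H_c)_0$, with $\f a_1={\rm Lie}(A_1)\subset\f m$. Let $z_1\in M^*$ be a fixed point of $A_1N_1$.

Write $r(z_1)=\pt v$ with $v\in(K\cap C)w$. This point is also fixed by $A_1N_1$, so its $(C\cap H_c)_0$-orbit is closed. Lemma 3, applied to $C_0$, gives $|u^c|\le|v^c|$. Since $v$ commutes with $\f a_1$, we have $v^c\in\f a_1$. So $v^c$ fixes the whole curve $\exp(tw')z_1$, and therefore
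$$\chi_{z_1}(v^c)=\chi_{\pt v}(v^c)=|v^c|^2.$$
On the other hand $c^{-1}z_1\in S$, so $(*)$ for $H$ gives $\chi_{z_1}(v^c)\le|w''||v^c|$. Thus $|v^c|\le|w''|$, and (4.1) follows.

Next we compute $u^c$. The eigenvalues of $\ad Y_0$ on $\f m$ have absolute value at most $d|Y_0|=2$. Since $u''$ commutes with $Z$, it lies in a sum of odd-dimensional irreducible $\f s$-modules. Hence
$$u''=u_0+u_2,\qquad[Y_0,u_0]=0,\qquad(\ad Y_0)^2u_2=-4u_2,$$
with $u_0,u_2\in\f m\cap\f h$. We have $c^{-1}u_0=u_0\in\f h$ and $c^{-1}u_2=\mp\frac12[Y_0,u_2]\in\f q$. So $u^c=kZ+u_0$, and (4.1) becomes
$$k^2|Z|^2\le|u_2|^2.$$

But $E\in\f n(u)\cap\f n(\tau u)$ and $[u',E]=2kE$. So $E$ is a sum of eigenvectors of $\ad u''$ with eigenvalues in $(-2k,2k)$. Therefore
$$4|u_2|^2=|[Y_0,u'']|^2=2|[E,u'']|^2<8k^2|E|^2=4k^2|Z|^2.$$
This is a contradiction. \qend

\begin{lemma}
$xS$ and $S'$ are transversal at every point of $M$. Moreover $\pi'(M)=F'$ and $\pi(M)=xF$.
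\end{lemma}

Proof. \ If they are not transversal at $z\in M$, then $E\in\f n_z$ by (3.2) and Proposition 1. By (2.4) we then have $\exp(tZ)z=\exp(tZ_x)z$. This curve lies in $I_x$, hence in $M$. Its limit $z_\infty\in M$ is fixed by $Z$, and $E\in\f n_{z_\infty}$. This contradicts Lemma 6. The second assertion follows from Lemma 5 (iii). \qend

Let $\kappa'$ and $\kappa$ be the maxima of $B(w',Z)$ and $B(w'',Z^*)$, as $w$ runs over the critical elements representing points of $S\cap S'$. The first maximum is attained when $w'$ and $Z$ lie in a common closed Weyl chamber of $\f h'$, and similarly for the second.

The proof of the next lemma uses only (2.4) and the conclusions of Lemma 7. So it remains valid when $(H',Z,\kappa',x)$ is exchanged with $(H,Z^*,\kappa,x^{-1})$.

\begin{lemma}
If $\kappa'>0$, then $\kappa>0$, and some point of $F'$ is fixed by $Z$ and $\f n(Z)$.
\end{lemma}

Proof. \ Choose $w$ so that $w'$ and $Z$ lie in a common closed Weyl chamber of $\f h'$, and put $\eta=\pt{w'}$. Then $Z$ and $\f n(Z)\cap\f h'$ fix $\eta$. Also $E\in\f n_\eta$, because $\kappa'>0$. So $Z_x\in\f p_\eta\cap\f h_x$. By Lemmas 5 and 7, $Z_x$ fixes some point $z\in M\cap S'_\eta$.

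Write $Z_x=\exp(tE)Z$. Then $z_1=\exp(-tE)z$ lies in $S'_\eta$ and is fixed by $Z$. Write $z_1=h\pt v$ as in $(*)$. Then $\eta=h\pt{v'}$, and
$$\chi_{x^{-1}z}(Z^*)=\chi_{z_1}(Z)=B(v',Z)=\chi_\eta(Z)=\kappa'.$$
Since $x^{-1}z\in S$, statement $(*)$ for $H$ gives $\kappa\ge\kappa'>0$.

It remains to show that $\f n(Z)\subset\f p_\eta$. As $h$ centralizes $Z$, this is equivalent to $\f n(Z)\subset\f p(v')$, and we already know that $\f n(Z)\cap\f h'\subset\f p(v')$. Apply Lemma 2 with $\f a$ containing $Z$ and $v'$. Then $\lambda(v')>0$. The roots of $\f a$ in $\f g$ form a root system \cite{R}. We write $s_\delta$ for the reflection in a root $\delta$.

By transversality, $E\notin\f n_z$. So the vector $h^{-1}E\in\f q'_2$ is not in $\f n(v)$, and hence $[v'',h^{-1}E]\ne0$. This bracket lies in $\f h'_2$ and has eigenvalue $\lambda(v')$ for $\ad v'$. Thus $\f h'$ has a root $\delta=\lambda+\varepsilon$ with $\varepsilon(Z)=\varepsilon(v')=0$.

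We claim that the Weyl group of $\f h'$ contains an element $s$ such that $ss_\lambda$ fixes $Z$ and $v'$. If $\varepsilon=0$, take $s=s_\lambda$. Otherwise the Cartan integer $2|\lambda|^2/|\delta|^2$ must equal $1$, so $|\varepsilon|=|\lambda|$. The root $\delta^*=-s_\lambda\delta=\lambda-\varepsilon$ is longer than $\lambda$, so it is a root of $\f h'$ by Lemma 2 (i). It is orthogonal to $\delta$, and we take $s=s_\delta s_{\delta^*}=s_\varepsilon s_\lambda$.

Now let $\gamma$ be a weight of $\f a$ in $\f n(Z)\cap\f q'$. If $\gamma(Z)=2$, then $\gamma=\lambda$ and $\gamma(v')>0$. If $\gamma(Z)=1$, then $s_\lambda\gamma=\gamma-\lambda$ is a root of $\f h'$, because $\ad\theta E$ is injective on $\f g_1$. So $ss_\lambda\gamma$ is a root of $\f h'$ with the same values as $\gamma$ on $Z$ and $v'$. Hence $\gamma(v')\ge0$. \qend

\begin{proposition}
If $Q'=H'$ and $x$ is a generic point of $\partial D$, then $I_x$ has no nonempty compact open subset.
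\end{proposition}

Proof. \ Suppose that $M$ is such a subset. Let $W$ be the irreducible summand of $\f q'$ containing $E$. Since $V'=\f q'$, the space $\f n_z\cap\f q'$ has nonzero projection to $W$ for every $z\in S'$. By (3.1), $\ad w'$ has a positive eigenvalue on $W$. For any Weyl chamber of $\f h'$ whose closure contains $Z$, the highest weight of $W$ is $\lambda$. Hence $\kappa'>0$.

By Lemma 8, $\kappa>0$. By its symmetric version, some $\mu\in F$ is fixed by $Z^*$ and $\f n(Z^*)$. By (2.4), the point $x\mu$ is fixed by $Z$ and $\f n(Z)$. So the nonempty compact set $M\cap\pi^{-1}(x\mu)$ is stable under the analytic subgroup for $\br Z+(\f n(Z)\cap\f h')$, by Lemma 5 (ii).

Let $z$ be a fixed point of this group in that set. Lemma 2 (iii), applied to $\f n_z\cap\f q'$, gives $\f n_z\cap\f q'_2\ne0$. This contradicts Lemma 6. \qend

\section{Proof of the theorems}

Proof of Theorem 2 (ii). \ By symmetry we may assume $Q'=H'$. We know that $D\subset C(S)$, and $C(S)$ is a union of $H'$-$H$ double cosets. By Propositions 1 and 3, the interior of $C(S)$ does not meet $\partial D$. This proves the first assertion.

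Let $x\in C(S)\cap\partial D$. If $I_x$ contained a point of transversality, Lemma 4 would contradict Proposition 3 for a nearby generic double coset. So it is enough to show that transversality is automatic in the cases listed. This is clear if $S$ or $S'$ is open.

Let $P$ be minimal and $z\in I_x$. Changing $x$ within its double coset, we may assume that $z=\pt w$ with $w$ critical, and that $x\in P(w)$. Since $w$ is regular and $\sigma w=-\tau w$, we have $\f n(w)=\f n_1\oplus\f n_2$, where
$$\f n_1=\f n(w)\cap\f n(\tau w),\qquad\f n_2=\f n(w)\cap\f n(\sigma w).$$
Write $x=n_1n_2m$ with $n_j\in\exp\f n_j$ and $m\in G^w$. Then
$$\f n_z\cap\f c_x\subset\f n_1\cap x\f n_2=n_1(\f n_1\cap\f n_2)=0,$$
as required. \qend

Proof of Theorem 2 (iii). \ Each of $V$ and $V'$ is now zero or an abelian summand. The orbits $S$ and $S'$ are open in the orbits $\mathcal Y=QS$ and $\mathcal Y'=Q'S'$. Put $R=Q\cap Q'$ and
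$$\Lambda=H'RH=H'Q\cap Q'H.$$
This set is open, since $V\cap\f q'=V'\cap\f q=0$ by (2.1).

{\it Step 1: $\Lambda$ is connected and lies in $C(S)$.} We first show that $R$ is connected and that $\mathcal Y\cap\mathcal Y'=I_e$. If $V=0$, then $R=Q'$, and $S'=I_e$ is compact and so equals $\mathcal Y'$. The case $V'=0$ is symmetric.

Suppose that both are nonzero. By Lemma 1, $V=\f n(Z_0)$ and $V'=\f n(Z_0')$ with $Z_0\in\f m\cap\f q'$ and $Z_0'\in\f m\cap\f q$. Moreover
$$(\ad Z_0)^2Z_0'=Z_0',\qquad(\ad Z_0')^2Z_0=Z_0.$$
So $Z_0$ and $Z_0'$ generate a copy of ${\f sl}(2,\br)$, in which they define distinct Borel subalgebras. The intersection of these contains an element $\xi$ with $Q=P(\xi)_0$ and $Q'=P(-\xi)_0$. Thus $R=(G^\xi)_0$.

The set $I_e$ is compact and open in $\mathcal Y\cap\mathcal Y'$. So it is $R$-stable and contains a point $z_0$ fixed by $\xi$. Then $\mathcal Y$ and $\mathcal Y'$ are the unstable and stable manifolds of the fixed component $Rz_0$. Hence $\mathcal Y\cap\mathcal Y'=Rz_0=I_e$.

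In every case, for $r\in R$ we get $I_e=rI_e\subset I_r\subset\mathcal Y\cap\mathcal Y'=I_e$. Therefore
\begin{equation}
I_{h'rh}=h'I_e\qquad(h'\in H',\ r\in R,\ h\in H).
\end{equation}

{\it Step 2: if $x\in C(S)$, then $xS$ and $S'$ are transversal everywhere.} We may assume that $V$ and $V'$ are nonzero. The Lie algebras of $xQx^{-1}$ and $Q'$ are parabolic, so they contain a common maximal split abelian subspace $\f a$. Their intersection is $\f l_1+\f u_1$. Here $\f l_1$ is the intersection of their Levi factors containing $\f a$, and $\f u_1$ is a nilpotent ideal spanned by root spaces.

The nontransversal points of $I_x$ form a compact set that is stable under $(xQx^{-1}\cap Q')_0$. If this set is nonempty, it contains a point $z$ fixed by $\f a+\f u_1$. All the parabolic subalgebras involved are then sums of weight spaces of $\f a$. So $T_z(xS)\cap T_zS'=\f l_1z$. Its dimension is at most that of the orbit of $z$ under the Levi factor of $Q'$, which is
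$$\dim Rz_0=\dim I_e=\dim S+\dim S'-\dim X.$$
So the intersection is transversal at $z$, a contradiction.

{\it Step 3: $C(S)$ does not meet $\partial\Lambda$.} Suppose that $x$ lies in both. By symmetry we may assume $x\in\partial(Q'H)$, so that $V'\ne0$. Let $\mathcal E'$ be the set of lines of $\mathcal E$ lying in $V'$. It is $Q'$-stable, since $\exp V'$ acts trivially on $V'$.

We claim that $\f q_x$ contains a line $\br E\in\mathcal E'$. For $a\in\exp\partial\f t^+$ the space $\f c_a$ is $\theta$-stable, so it contains a line of $\mathcal E'$ by (2.5). Hence the claim holds on $Q'(\exp\partial\f t^+)L$. In particular, this set misses the open double coset $Q'H$.

On the other hand, $D\subset Q'H$ by the theorem of \cite{M3} and the connectedness of $D$. The set $LT^+L$ is open in $K$, and $G=Q'K$. So $Q'T^+L$ is an open subset of $Q'H$, with closure $Q'(\exp\overline{\f t^+})L$. It is therefore closed in $Q'H$, and so equal to $Q'H$. Thus $\partial(Q'H)=Q'(\exp\partial\f t^+)L$, which proves the claim.

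Next consider the lines of $V'$ that lie in $\f n_z$ for some $z\in I_e$. They form a nonempty compact set, which is stable under $R$ and hence under $Q'=R\exp V'$. By Lemma 2 (ii) and (iii), this set contains $\mathcal E'$. By (5.1), the same holds with $I_y$ in place of $I_e$, for every $y\in\Lambda$.

So we can choose $y_n\to x$ in $\Lambda$ and $z_n\in I_{y_n}$ with $E\in\f n_{z_n}$. By Step 2 and Lemma 4, an accumulation point $z$ lies in $I_x$. Then $E\in\f n_z\cap\f c_x$, which contradicts Step 2.

Steps 1 and 3 show that $\Lambda$ is the identity component of $C(S)$. In particular $D\subset\Lambda$.

{\it Step 4: $\Lambda\ne D$.} Suppose that $V=0$ and $D=\Lambda=Q'H$. Since $\theta D=D$, the set $D$ is then stable under both $Q'$ and $\theta Q'$. These groups generate $G$, which contradicts $\partial D\ne\emptyset$. The case $V'=0$ is symmetric.

In the remaining case, consider the circle of Borel subalgebras of the ${\f sl}(2,\br)$ of Step 1. The points defined by $Z_0,Z_0',-Z_0,-Z_0'$ occur in this cyclic order, and $\xi$ fixes the first two. So some $x=\exp(t\xi)\in R$ moves the third point to the fourth. Then $\f c_x$ contains a nonzero nilpotent element, and $x\notin D$ by (2.1). \qend

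Proof of Theorem 1. \ Take $S'=H'P/P$. Then $S$ is open, $Q=G\ne H$ and $C(S)=\Omega$. By Theorem 2, $\Omega_0=D$ if $Q'=H'$. Otherwise $\Omega_0=Q'H$, which is strictly larger than $D$.

Since $S'$ is compact, $Q'$ is the identity component of its stabilizer. So $Q'=G$ exactly in case (a). In case (b), $\exp W$ fixes $S'$ pointwise, so $Q'=H'\exp W$.

Conversely, suppose that $Q'=H'\exp W$ with $W=\f n(Z_0)$ as in Lemma 1. The element $Z_0$ is central in $\f h'$ and has a fixed point on $S'$. So it fixes every $z\in S'$, and $\f n_z$ is graded by $\ad Z_0$. As $\f n_z\cap\f q'\subset V'=W$, we get $\f n_z\subset\f h'+W$. Taking orthogonal complements gives $W\subset\f p_z$. This is case (b). \qend

\end{document}
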